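\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[top=2cm,left=2.5cm,right=2.5cm,bottom=2cm]{geometry}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Cset}{\mathbb{C}}
\newcommand{\Nset}{\mathbb{N}}
\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\Kset}{\mathbb{K}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\op}[1]{\langle #1\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
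\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Exceptional orthogonal polynomials in several variables]{The Darboux conjecture for exceptional orthogonal polynomials in any number of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G\'omez-Ullate, Kamran and Milson conjectured that exceptional orthogonal polynomials are Darboux transforms of classical ones. This is now a theorem in one variable. We formulate and prove it in any number of variables. We consider complete systems of eigenpolynomials of a symmetric second order partial differential operator, with distinct leading monomials. Such a system is a Darboux transform of a classical system if and only if the missing leading monomials have density zero. Its weight is then a classical weight divided by the square of a polynomial. Nothing is assumed about the curvature of the metric, the shape of the poles or the presence of a root system. We also show that the operator is completely integrable whenever its eigenvalues depend on all the quantum numbers.
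\end{abstract}
\maketitle

\section{Introduction}

Exceptional orthogonal polynomials, introduced in \cite{GKM09}, are complete systems of polynomial eigenfunctions of a Sturm--Liouville problem in which finitely many degrees do not occur. G\'omez-Ullate, Kamran and Milson \cite{GKM} classified the systems with two missing degrees, and conjectured that Darboux transformations of the Hermite, Laguerre and Jacobi operators account for all of them. Garc\'ia-Ferrero, G\'omez-Ullate and Milson \cite{GGM} proved this, without the conjectured bound on the number of steps. Explicit lists are given in \cite{GGrM,GGM2}. The companion problem of Krall, with no missing degrees but an operator of any order, was recently solved by Castillo and Shapiro \cite{CS}.

All of this concerns one variable. In several variables the classical systems include those of Krall and Sheffer \cite{KS}, Koornwinder \cite{Ko}, and Heckman and Opdam \cite{HO}. They include operators of variable curvature, and the classifications in \cite{BOZ,Or} are confined to the plane; see also \cite{Xu}. Darboux transformations in several variables, understood as intertwining relations, have been constructed by Berest \cite{Be}, Chalykh \cite{Ch}, Chalykh, Feigin and Veselov \cite{CFV}, Chalykh and Oblomkov \cite{CO}, and Berest and Chalykh \cite{BC}. These are the results closest to ours. They concern the flat Laplacian with a potential whose poles satisfy trivial monodromy conditions. The unperturbed operator is known in advance: it is a free, oscillator or Calogero--Moser Hamiltonian.

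Our purpose is to prove the conjecture in every dimension, starting only from the polynomials. Let $x_1,\dots,x_n$ be a basis of the complex-valued linear forms on $\Rset^n$, and let $\cP=\Cset[x_1,\dots,x_n]$. Complex forms are allowed so as to include coordinates such as $z,\bar z$. Fix a monomial order $\prec$ that refines a weighted degree with positive weights, for instance the graded lexicographic order. The following is the multivariable form of \cite[Definition 1.1]{GKM}.

\begin{definition}\label{def:OPS}
A \emph{Sturm--Liouville orthogonal polynomial system} (SL-OPS) is a family $\{y_a\}_{a\in\cN}$, $\cN\subset\Nset^n$, where $y_a\in\cP$ has leading term $x^a$, with the following properties.
\begin{itemize}
\item[(i)] The $y_a$ are eigenfunctions of an operator
\begin{equation}\label{eq:T}
T[y]=W^{-1}\dv(Wg\nabla y)+ry .
\end{equation}
Here $W$ is smooth and positive on a non-empty open set $\Omega\subset\Rset^n$, and $g\ne0$ is a symmetric matrix. In real coordinates, $g$, $r$ and $d\log W$ are real and rational, with no poles in $\Omega$.
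\item[(ii)] All moments of $W$ are finite, and there is no flux through the boundary: there are $\chi_j\in C_c^\infty(\Omega)$ with $0\le\chi_j\le1$ and $\chi_j\to1$ pointwise, such that $\int_\Omega|x|^k\,|g\nabla\chi_j|\,W\,dx\to0$ for every $k\ge0$.
\item[(iii)] The span $\cU$ of the $y_a$ is dense in $L^2(\Omega,W)$, and each eigenvalue occurs for finitely many $a$ only.
\end{itemize}
The system is \emph{exceptional} if $\cN$ has density one, that is, if $\#\{a\notin\cN:|a|\le N\}=o(N^n)$. An operator is \emph{classical} if it satisfies (i) and (ii) with $\cN=\Nset^n$.
\end{definition}

\begin{remark}
For $n=1$, the flux condition follows from finiteness of the moments and $gW\to0$ at the endpoints. Density one is the substitute for finite codimension, since even a product of two one-variable exceptional systems misses infinitely many exponents. As in \cite{GGM}, we allow an exceptional system to have no gaps. We do not include completeness in the word classical; it is automatic when $\Omega$ is bounded or the weight decays exponentially.
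\end{remark}

Our main result is the following.

\begin{thm}\label{thm:main}
For an SL-OPS in any number of variables, the following are equivalent.
\begin{itemize}
\item[(a)] The system is exceptional.
\item[(b)] There is a non-zero real polynomial $\eta$ with $\eta^2\cP\subset\cU$.
\item[(c)] There are a classical operator $T_0$ and non-zero differential operators $A,B$ with rational coefficients such that
\[
TA=AT_0,\qquad BT=T_0B,\qquad A[\cP]\subset\cU,\qquad B[\cU]\subset\cP .
\]
\end{itemize}
When they hold, $\eta$ and $T_0$ can be chosen so that $T_0$ has the same $g$ and $\Omega$ as $T$, and weight $W_0=\eta^2W$.
\end{thm}

In particular, $A$ carries the classical polynomials to eigenpolynomials of $T$ whose leading exponents have density one. For $n=1$, an intertwining relation amounts to a gauge transformation or a chain of first order Darboux transformations \cite[Theorem 3.10]{GGM}. We therefore also obtain a new proof of the one-variable theorem.

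In the proof we have to construct differential operators that commute with $T_0$. This yields a second result, which has content even when no exponent is missing.

\begin{thm}\label{thm:int}
For an exceptional SL-OPS, the eigenvalue of $y_a$ is a polynomial in $a$ of degree at most two. Let $d$ be the least number of linear forms in $a$ through which this polynomial can be expressed. Then $T$ belongs to a commutative ring of differential operators that preserve $\cU$, containing $d$ algebraically independent elements. In particular, $T$ is completely integrable if $d=n$.
\end{thm}

Integrability was known for particular families, by methods specific to each; see \cite{Op} for root systems and \cite{HVYZ} for the Krall--Sheffer operators.

The proof has four steps. In Section \ref{sec:poles} we study the poles of $T$ and obtain $\eta$ and $T_0$. This extends to hypersurfaces the local arguments of \cite{GKM,GGM}, and is related to the trivial monodromy condition of \cite{DG,CFV}. In Section \ref{sec:band} we show that multiplication by a polynomial shifts the formal eigenvalues in only finitely many ways. It is a familiar principle that orthogonality makes multiplication operators banded; see \cite{CY} for its use in a Bochner problem. In several variables, however, the Gram--Schmidt argument only confines the shifts to an infinite slab, and we use a trace argument instead. In Section \ref{sec:commuting} we show that suitable invariants of a finite symmetry group of the shifts act as differential operators. As in the theory of Harish-Chandra series \cite{HO}, the point is a cancellation of poles in the spectral parameter. In Section \ref{sec:darboux} we write $A$ and $B$ in terms of iterated commutators, following an idea of \cite{Be,Ch,CO,BC}. The new feature is that the coefficients are the commuting operators of Section \ref{sec:commuting}.

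\section{Preliminaries and definitions}

\subsection{Triangular operators}
Put $\theta_i=x_i\partial/\partial x_i$ and extend $\prec$ to $\Zset^n$. The leading term of a rational function is the quotient of the leading terms of its numerator and denominator. A non-zero operator $X=\sum\phi_\beta(x)\theta^\beta$ with rational coefficients then has a leading term $x^t\xi(\theta)$, where $t$ is the largest leading exponent of the $\phi_\beta$ and $\xi\ne0$ is a polynomial. If $y$ has leading term $x^a$, then
\begin{equation}\label{eq:lead}
X[y]=\xi(a)x^{a+t}+\text{lower terms}.
\end{equation}
We call $X$ \emph{triangular} if $t\preceq0$. Its \emph{diagonal} is $\xi$ if $t=0$, and zero otherwise.

\begin{prop}\label{prop:basic}
For an SL-OPS, let $\cU^{\max}=\{y\in\cP:T^k[y]\in\cP\text{ for all }k\}$.
\begin{enumerate}
\item $T$ is symmetric on $\cU^{\max}\subset L^2(W)$, and every polynomial eigenfunction of $T$ lies in $\cU$.
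\item If the system is exceptional, then $T$ is triangular, its diagonal $\hat\lambda$ is a real polynomial, $T[y_a]=\hat\lambda(a)y_a$, and $\cU=\cU^{\max}$.
\end{enumerate}
\end{prop}

\begin{proof}
For $u,v\in\cU^{\max}$, integration by parts gives
\[
\int\chi_j\bigl(\bar v\,T[u]-u\,\overline{T[v]}\bigr)W\,dx=-\int(\bar v\nabla u-u\nabla\bar v)\cdot g\nabla\chi_j\,W\,dx .
\]
Letting $j\to\infty$ proves symmetry. Given a polynomial eigenfunction, subtract its projection on the span of the finitely many $y_a$ with the same eigenvalue. The remainder is orthogonal to $\cU$, so it is zero.

If $\cN$ has density one, it is Zariski dense. Apply \eqref{eq:lead} to $T$ and some $y_a$ with $\xi(a)\neq0$. This gives $t=0$, and then $T[y_a]=\hat\lambda(a)y_a$ for all $a\in\cN$. These eigenvalues are real, so $\hat\lambda$ is real. Since $T$ does not raise the weighted degree, $\cU^{\max}$ is a union of finite-dimensional invariant subspaces. By symmetry it is spanned by eigenfunctions, and so equals $\cU$.
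\end{proof}

\subsection{Examples}

\begin{example}
The Krall--Sheffer operators with positive weight, and their analogues on balls and simplices, are classical. Their eigenvalues depend only on the total degree, so the Gram--Schmidt process supplies eigenpolynomials with distinct leading monomials. The Heckman--Opdam operators with positive multiplicities are classical in the coordinates given by the fundamental orbit sums.
\end{example}

\begin{example}
Koornwinder's construction \cite{Ko} gives exceptional systems that are not tensor products; compare \cite{PTV}. Let $\hat P_k$ be exceptional Jacobi polynomials, indexed by their degree, with weight $(1-z)^\alpha(1+z)^\beta/\xi(z)^2$ and $\deg\xi=m$. Assume $b=\alpha+\beta+1-2m>-1$, and normalize their operator by $\hat T[\hat P_k]=-k(k+b)\hat P_k$. On the triangle $|x_2|<x_1<1$, use the coordinates $x=x_1$ and $z=x_2/x_1$. For $\gamma>-1$ and $\epsilon\ge0$ put
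\[
T=x(1-x)\partial_x^2+\bigl(b+1-(b+\gamma+2)x\bigr)\partial_x+(x^{-1}+\epsilon)\hat T .
\]
The polynomials $x_1^k\hat P_k(x_2/x_1)P_j^{(\gamma,2k+b)}(2x_1-1)$ have leading monomials $x_1^jx_2^k$, for the graded order with $x_1\prec x_2$. Up to normalization they form an exceptional SL-OPS, with
\[
W=\frac{(x_1-x_2)^\alpha(x_1+x_2)^\beta(1-x_1)^\gamma}{\bigl(x_1^m\xi(x_2/x_1)\bigr)^2},\qquad
\hat\lambda=-(j+k)(j+k+b+\gamma+1)-\epsilon k(k+b).
\]
For $\epsilon>0$ the metric has non-constant curvature.
\end{example}

\section{Pole structure of exceptional operators}\label{sec:poles}

In Sections \ref{sec:poles}--\ref{sec:commuting} we fix an exceptional SL-OPS. The aim of this section is the following result.

\begin{thm}\label{thm:poles}
There is a real polynomial $\eta$, without zeros in $\Omega$, with these properties. Let $s$ be its leading exponent and put $W_0=\eta^2W$. Then $\eta^2\cP\subset\cU$, and
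\[
T_0[y]=W_0^{-1}\dv(W_0g\nabla y)+\hat\lambda(s)y
\]
is a classical operator with polynomial coefficients. It is triangular, with diagonal $\lambda(a)=\hat\lambda(a+s)$.
\end{thm}

Let $h=0$ be an irreducible complex hypersurface along which $T$ has a pole. Near a generic point of it we use coordinates $(h,x')$, where $x'$ consists of $n-1$ of the $x_i$, centred at that point. Let $\Kset$ be the field of meromorphic germs in $x'$. We expand polynomials as $y=\sum h^jy_j\in\Kset[[h]]$. The \emph{order} of $y$ is the least $j$ with $y_j\ne0$. With $\vartheta=h\partial_h$, write
\[
T=\sum_{k\ge-\delta}h^kT^{(k)}(\vartheta),\qquad T^{(-\delta)}\ne0 .
\]
Each $T^{(k)}$ has total order at most two in $\vartheta$ and $\partial_{x'}$, with coefficients in $\Kset$. Since $T$ has a pole, $\delta\ge1$.

The density hypothesis enters through the next lemma.

\begin{lem}\label{lem:density}
Let $J\subset\Nset$ be an infinite arithmetic progression and let $\kappa\ge1$. It is impossible that for every $j\in J$ there is a non-zero differential operator $D_j$ over $\Kset$, of order at most $\kappa(j+1)$, with $D_j[y_j]=0$ for all $y\in\cU$ of order $j$.
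\end{lem}

\begin{proof}
For $y\ne0$ put $\nu(y)=(j,m)$, where $j$ is the order of $y$ and $m$ is the lexicographically least exponent in the Taylor series of $y_j$. The polynomials $h^jx'^m$ with $(j,m)\in[0,M)^n$ have degree $O(M)$. Hence $\cU$ meets their span in a subspace of codimension $o(M^n)$. The number of values of $\nu$ on this subspace equals its dimension. So $\nu(\cU\setminus0)$ contains all but $o(M^n)$ points of the cube $[0,M)^n$.

Suppose the $D_j$ exist. Clear denominators and write $D_j=\sum_\mu x'^\mu\xi_\mu(x'\partial_{x'})$. Let $\mu$ be lexicographically least with $\xi_\mu\ne0$. Then $\xi_\mu(m)=0$ whenever $(j,m)\in\nu(\cU\setminus0)$. A non-zero polynomial of degree at most $M/2$ vanishes on at most half of the points of $[0,M)^{n-1}$. Applying this to all $j\in J$ with $\kappa(j+1)\le M/2$, we find that a positive proportion of the cube is missed, a contradiction.
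\end{proof}

\begin{lem}\label{lem:local}
There is an integer $e\ge0$ such that
\begin{enumerate}
\item $T^k\bigl[h^{2e}\Kset[[h]]\bigr]\subset\Kset[[h]]$ for all $k$;
\item the operator $(h^{2e}W)^{-1}\dv(h^{2e}Wg\nabla\,\cdot\,)$ has no pole along $h=0$.
\end{enumerate}
Complex conjugate hypersurfaces can be given the same $e$.
\end{lem}

\begin{proof}
If $y\in\cU$ has order $j$ and $k=\lfloor j/\delta\rfloor$, the coefficient of $h^{j-(k+1)\delta}$ in $T^{k+1}[y]$ vanishes. That is,
\[
T^{(-\delta)}(j-k\delta)\cdots T^{(-\delta)}(j-\delta)\,T^{(-\delta)}(j)\,[y_j]=0 .
\]
By Lemma \ref{lem:density}, every residue class modulo $\delta$ contains some $j\ge0$ for which $T^{(-\delta)}(j)$ is the zero operator. There are at most two such $j$, so $\delta\le2$. These integers do not depend on the coordinates. As $T$ is real, they are the same for the conjugate hypersurface.

If $\delta=1$, let $e$ be the least such $j$. Then $T^{(-1)}(\vartheta+e)$ is divisible by $\vartheta$, so $h^{-e}Th^e$ has no pole. Both assertions follow.

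Now let $\delta=2$. Then $T^{(-2)}=c(\vartheta-j_1)(\vartheta-j_2)$, where $0\ne c\in\Kset$, $0\le j_1<j_2$, and $j_2-j_1$ is odd. Put $2e=j_1+j_2-1$. The equation $T[y]=\zeta y$ reads
\begin{equation}\label{eq:frob}
c(j-j_1)(j-j_2)y_j+\sum_{k\ge1}T^{(k-2)}(j-k)\,y_{j-k}-\zeta y_{j-2}=0 .
\end{equation}
For $i=1,2$, define $\Phi_i=\sum_{j\ge j_i}h^j\Phi_{i,j}(\zeta)$ by this recursion, starting from $\Phi_{i,j_i}=1$. The coefficients are differential operators over $\Kset$, polynomial in $\zeta$. The recursion fails only for $i=1$ and $j=j_2$. There we put $\Phi_{1,j_2}=0$, and denote the left side of \eqref{eq:frob} by $\Theta(\zeta)$.

We claim that $\Theta=0$. Every non-zero $y\in\cU$ has order at least $j_1$, since otherwise some $T^k[y]$ would have negative order. Let $Y_j$ be the sequence $\bigl((T^l[y])_j\bigr)_{l\ge0}$, and let $\zeta$ act on sequences by the shift $l\mapsto l+1$. The $Y_j$ satisfy \eqref{eq:frob}, so $\Theta(\zeta)Y_{j_1}=0$. Suppose that $\Theta$ has top term $\Theta_k\zeta^k\ne0$, and let $y$ have order $j=j_1+2l$ with $l\ge k$. The entries of $Y_{j_1}$ with index less than $l$ vanish, and the entry with index $l$ is a non-zero constant times $c^ly_j$. Hence $\Theta_k[c^ly_j]=0$. This contradicts Lemma \ref{lem:density} and proves the claim.

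Write $\Phi_i=\sum_k\zeta^k\Phi_i^{(k)}$. We now have $T\Phi_i^{(k)}=\Phi_i^{(k-1)}$, with $\Phi_i^{(-1)}=0$. By \eqref{eq:frob}, the series $\Phi_i^{(k)}$ begins with a non-zero constant times $c^{-k}h^{j_i+2k}$. So the infinite sums $\sum_{i,k}\Phi_i^{(k)}[u_{ik}]$, with $u_{ik}\in\Kset$, form a $T$-invariant subspace of $\Kset[[h]]$ that contains $h^{j_2-1}\Kset[[h]]$. Since $2e\ge j_2-1$, this proves (1).

For (2), the form of $T^{(-2)}$ shows that $g^{hh}$ and $g^{hx'}$ are regular, with $g^{hh}=c$ on $h=0$. It also shows that $g^{x'x'}$ has at most a simple pole. The residue is the symbol $\sigma$ of the part of $T^{(-1)}$ of second order in $\partial_{x'}$. By \eqref{eq:frob}, the symbol of $\Theta$ in order $2(j_2-j_1)$ is a non-zero multiple of $\sigma^{j_2-j_1}$. Hence $\sigma=0$, and $g$ is regular.

Finally, write $d\log W=\omega_h\,dh+\sum\omega_i\,dx'_i$. Up to regular terms, the coefficient of $\partial_h$ in $T$ is
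\[
g^{hh}\omega_h+\sum g^{hx'_i}\omega_i\equiv-2ec/h .
\]
Since $\partial_h\omega_i=\partial_i\omega_h$, any pole of $\omega_i$ has smaller order than the pole of $\omega_h$. It follows that $\omega_h+2e/h$ and all the $\omega_i$ are regular. Thus $d\log(h^{2e}W)$ is regular, which proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poles}]
Let $\eta=\prod h^e$, the product over the polar hypersurfaces of $T$, scaled to be real. It has no zeros in $\Omega$. By Lemma \ref{lem:local}, the coefficients of $T_0$ have no poles, and neither does $T^k[\eta^2y]$ for $y\in\cP$. So all these functions are polynomials, and $\eta^2\cP\subset\cU^{\max}=\cU$.

In the coordinates $x_i$ we have
\[
T_0=T-r+\hat\lambda(s)+2\sum_{i,j}\frac{g^{ij}}{x_ix_j}\,\frac{\theta_i[\eta]}{\eta}\,\theta_j ,
\]
and $\theta_i[\eta]/\eta=s_i+\text{lower terms}$. Hence $T_0$ is triangular. If $Q(a,a)$ is the quadratic part of $\hat\lambda$, the diagonal of $T_0$ is $\hat\lambda(a)-\hat\lambda(0)+\hat\lambda(s)+2Q(s,a)=\hat\lambda(a+s)$. The weight $W_0$ inherits condition (ii), so $T_0$ is symmetric on $\cP\subset L^2(W_0)$. The Gram--Schmidt process, applied to the monomials in increasing order, therefore yields eigenpolynomials $P_a$ with leading term $x^a$ for all $a\in\Nset^n$.
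\end{proof}

It is convenient to work in the single space $L^2(W_0)$. Put
\[
T_1=\eta^{-1}T\eta,\qquad \cU_0=\cP,\qquad \cU_1=\eta^{-1}\cU .
\]
Both $T_0$ and $T_1$ are triangular with diagonal $\lambda$. Each $T_i$ is symmetric and diagonalizable on $\cU_i\subset L^2(W_0)$, and the eigenspaces of $T_1$ are finite-dimensional. Moreover,
\begin{equation}\label{eq:eta}
\eta\,\cU_0\subset\cU_0\cap\cU_1,\qquad \eta\,\cU_1\subset\cU_0 .
\end{equation}

\section{Spectral decomposition of multiplication operators}\label{sec:band}

\subsection{The spectral parameter}
We now regard $a$ as a variable in $\Cset^n$. For $u\in\Zset^n$ put
\[
\lambda_u(a)=\lambda(a+u),\qquad \ell_u=\lambda_u-\lambda .
\]
Thus $\ell_u$ is a real affine function with linear part $2Q(u,\cdot)$. The translations of $\Cset^n$ that preserve $\lambda$ form a linear subspace. Let $V$ be the quotient of $\Cset^n$ by it, let $\Lambda\subset V$ be the image of $\Zset^n$, and let $R=\Cset[V]\subset\Cset[a]$. Then $\dim V$ is the number $d$ of Theorem \ref{thm:int}. We have $\lambda_u=\lambda_v$ exactly when $u$ and $v$ have the same class in $\Lambda$. We use the same letter for a vector and its class.

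If the forms $Q(t,\cdot)$, $t\in\Sigma$, span a space of dimension $\operatorname{rank}Q$, then
\begin{equation}\label{eq:gen}
R=\Cset[\lambda,\ \lambda_t\ (t\in\Sigma)] .
\end{equation}
Indeed, the right side contains all linear forms vanishing on $\ker Q$. It therefore contains $Q(a,a)$, and so also the linear part of $\lambda$.

\subsection{Formal projections}
For any finite set of vectors $c\succ0$ in $\Zset^n$, the origin is not in their convex hull. So there is a linear form $w$, injective on $\Zset^n$, that is positive on all of them. We can therefore choose a finitely generated monoid $C$, with $\Nset^n\subset C\subset\Zset^n$, and such a $w$, with the following properties:
\begin{itemize}
\item $w>0$ on $C\setminus0$;
\item $x^{-s}\eta$, its inverse, and the coefficients of $T_0$ and $T_1$ as polynomials in $\theta$ all expand in series with exponents in $-C$.
\end{itemize}
Write $u\le v$ if $v-u\in C$. The intervals of this partial order are finite, and every finite set lies in an interval. Each set $\{c\in C:w(c)\le M\}$ is finite.

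Let $\cL$ be the ring of series in $x$ with exponents in a translate of $-C$. It contains $\cU_0$ and $\cU_1$. Let $\cS$ be the ring of series $X=\sum_tx^tX_t(\theta)$ with the same support condition, where the $X_t$ are rational functions and $\phi(\theta)x^t=x^t\phi(\theta+t)$. Every non-zero element of $\cS$ has a $w$-leading term, so $\cS$ is a domain. The action of $X$ on the symbols $x^{a+v}$ is given by the matrix
\[
X_{uv}=X_{u-v}(a+v)\in\Cset(a),\qquad u,v\in\Zset^n .
\]
We work in the ring of all matrices for which there is a $t$ such that $X_{uv}=0$ unless $u\le v+t$. In this ring, $\cS$ consists of the matrices with $X_{u+k,v+k}(a)=X_{uv}(a+k)$ for all $k$. All infinite sums below are finite in each entry.

A matrix is triangular if $t=0$ will do. Restriction of triangular matrices to an interval $I$ respects products. Consequently the spectral projections of these finite restrictions fit together, and define triangular spectral projections of the whole matrix. We shall use the following consequence of the Chinese remainder theorem.
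\begin{itemize}
\item[$(*)$] Suppose the entries lie in a local ring $\cO$, and the selected diagonal entries on $I$ are incongruent to the others modulo the maximal ideal. Then on $I$ the projection is a polynomial in the matrix with coefficients in $\cO$. It reduces to the corresponding projection of the reduced matrix.
\end{itemize}

For $u\in\Lambda$, let $\Pi^i_u$ be the projection of $T_i$ over $\Cset(a)$ for the eigenvalue $\lambda_u$. For $\mu\in\Cset$, let $E^i_\mu$ be the projection of $T_i$ acting on $\cL$, for the eigenvalue $\mu$. It fixes eigenvectors with eigenvalue $\mu$ and kills the other eigenvectors. So on $\cU_i$ it is the orthogonal projection onto the eigenspace.

Say that $b\in\Zset^n$ \emph{separates} $I$ if the distinct polynomials $\lambda_u$, $u\in I$, take distinct values at $b$. In that case $(*)$ gives
\begin{equation}\label{eq:spec}
(\Pi^i_p)_{uv}(b)=(E^i_{\lambda(b+p)})_{b+u,\,b+v},\qquad p,u,v\in I .
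\end{equation}

\begin{lem}\label{lem:ss}
$T_i\Pi^i_u=\lambda_u\Pi^i_u$.
\end{lem}

\begin{proof}
Fix an interval $I$, and let $b+I\subset s+\Nset^n$. The polynomials $\eta x^{b+v-s}$, $v\in I$, lie in $\cU_i$. Each is therefore killed by a polynomial in $T_i$ with simple roots. Their truncations to $b+I$ form a basis, and are killed by the same polynomials in the restricted matrix. So $T_i|_I$ is diagonalizable at $a=b$. The product of the distinct factors $T_i|_I-\lambda_u$, $u\in I$, thus vanishes on a Zariski dense set, hence identically.
\end{proof}

For $z\in\Frac R$, $F\in\cS$, $t\in\Lambda$ and a \emph{type} $i\to j$, with $i,j\in\{0,1\}$, define the following elements of $\cS$:
\[
\op{z}_i=\sum_{u\in\Lambda}z(a+u)\Pi^i_u,\qquad F_{[t]}=\sum_{u\in\Lambda}\Pi^j_{u+t}F\,\Pi^i_u .
\]
The map $z\mapsto\op z_i$ is an injective homomorphism, and $\op\lambda_i=T_i$ by Lemma \ref{lem:ss}. Put $\ad F=T_jF-FT_i$. Then
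\begin{equation}\label{eq:ad}
F=\sum_tF_{[t]},\qquad \op z_jF_{[t]}=F_{[t]}\op{z(\cdot+t)}_i,\qquad
\ad F=\sum_tF_{[t]}\op{\ell_t}_i=\sum_t\op{-\ell_{-t}}_jF_{[t]} .
\end{equation}
If $F_{[t]}\ne0$, the identity $F_{[t]}\Pi^i_0=\Pi^j_tF_{[t]}$ shows that its $w$-leading exponent has class $t$.

The \emph{band} of $F$ is the set of $t$ with $F_{[t]}\ne0$. Sums and products of operators with finite band have finite band. When no type is mentioned it is $0\to0$, and we omit indices that are clear from the context.

The $(s,0)$ entry of $\eta_{[s]}$ is the leading coefficient of $\eta$, so $s$ is in the band of $\eta$ for every type. In the same way, the basis vector $e_k$ is in the band of $x_k$. Hence the band of a generic real linear form contains $e_1,\dots,e_n$. Fix such a form $f$, and call its band $S$.

\subsection{Finiteness of the band}

\begin{thm}\label{thm:band}
Every polynomial has finite band, and $\eta$ has finite band for the types $0\to1$ and $1\to0$. Moreover $S=-S$. The polynomial maps $\tau:V\to V$ that preserve $\lambda$ and permute the functions $\lambda_t$, $t\in S$, form a finite group $G$.
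\end{thm}

We need some terminology and two lemmas. A \emph{path} is a sequence $q=(q_0,\dots,q_m)$ in $\Lambda$. It is \emph{generating} if the $\lambda_{q_k}$ generate $R$. A path $p$ of the same length \emph{shadows} $q$ if there is a dominant polynomial map $\tau:V\to V$ with
\begin{equation}\label{eq:shadow}
\lambda_{q_k}\circ\tau=\lambda_{p_k},\qquad k=0,\dots,m .
\end{equation}

\begin{lem}\label{lem:match}
Let $q$ be generating, and put $\Gamma_p=\{(a,b)\in V^2:\lambda_{q_k}(a)=\lambda_{p_k}(b)\text{ for all }k\}$. Suppose that a subset of $\Gamma_p$ has Zariski dense first projection. Then its second projection is dense too, $p$ shadows $q$, and $a=\tau(b)$ on $\Gamma_p$.
\end{lem}

\begin{proof}
The coordinates of $a$ are polynomials in the $\lambda_{q_k}(a)$. So $a=\tau(b)$ on $\Gamma_p$, for some polynomial map $\tau$. This map is dominant. The points $b$ are dense, because a proper subvariety of $V$ cannot have dense image. Hence \eqref{eq:shadow} holds identically.
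\end{proof}

Fix a sequence $i_0=0,i_1,\dots,i_m$ in $\{0,1\}$, with no two consecutive ones. Put $F_k=f$ if $i_{k-1}=i_k=0$, and $F_k=\eta$ otherwise. A path is \emph{admissible} if $q_0=0$ and each step $q_k-q_{k-1}$ is in the band of $F_k$ for the type $i_{k-1}\to i_k$. It is \emph{reversible} if, in addition, each $q_{k-1}-q_k$ is in the band of $F_k$ for the opposite type. The next lemma is the point at which positivity of the weight is decisive.

\begin{lem}\label{lem:trace}
Suppose that some $i_k$ equals $1$. There is a finite set of reversible paths such that every admissible generating path is shadowed by one of them.
\end{lem}

\begin{proof}
Let $q$ be admissible and generating. The matrix
\[
\Pi_{q_m}F_m\cdots\Pi_{q_1}F_1\Pi_{q_0}=(F_m)_{[q_m-q_{m-1}]}\cdots(F_1)_{[q_1-q_0]}\,\Pi_0
\]
has a non-zero entry in column $0$, namely the one given by the product of the $w$-leading terms. For $a\in\Nset^n$ put $\mu_k=\lambda_{q_k}(a)$ and
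\[
X=E^{i_m}_{\mu_m}F_m\cdots E^{i_1}_{\mu_1}F_1E^{0}_{\mu_0}:\cU_0\to\cU_{i_m}.
\]
By \eqref{eq:spec}, $X[x^a]\ne0$ for all $a\in\Nset^n$ outside a hypersurface. The $F_k$ are real, and the projections are orthogonal. By \eqref{eq:eta}, the operator
\[
N=X^*X=E_{\mu_0}F_1\cdots F_mE_{\mu_m}F_m\cdots F_1E_{\mu_0}
\]
acts on $\cP$, where it is non-negative and non-zero. It has finite rank, because it factors through an eigenspace of $T_1$. Its trace is therefore positive. Computing the trace in the monomial basis, we find $b\in\Nset^n$ with $N_{bb}\ne0$.

Choose $c\in C$ such that all exponents of $f$ and $\eta$ are $\le c$, and let $I$ be the interval $[-2mc,2mc]$. Expand $N_{bb}$ as a sum of products of entries. Each product follows a chain of indices from $b$ back to $b$. The projections cannot raise an index, and each of the $2m$ multiplications raises it by at most $c$. So all the indices lie in $b+I$. In particular, each $E_{\mu_k}$ is non-zero on $b+I$, which means that
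\[
\lambda_{q_k}(a)=\mu_k=\lambda_{p_k}(b)\quad\text{for some }p_k\in I .
\]
The interval $I$ depends neither on $a$ nor on $q$. So one sequence $p$ serves for a Zariski dense set of points $a$. By Lemma \ref{lem:match}, $p$ shadows $q$, and the corresponding points $b$ are dense in $V$.

One of these points $b$ separates $I$. For it, \eqref{eq:spec} and $N_{bb}\ne0$ give
\[
\Pi_{p_0}F_1\Pi_{p_1}\cdots F_m\Pi_{p_m}F_m\cdots\Pi_{p_1}F_1\Pi_{p_0}\ne0 .
\]
So the path $(p_k-p_0)$ is reversible. It shadows $q$ as well, after composing $\tau$ with a translation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:band}]
Consider paths whose first $n$ steps are $e_1,\dots,e_n$, with multiplier $f$. They are generating, by \eqref{eq:gen}. Continue them in one of three ways:
\begin{itemize}
\item by a step $t\in S$, followed by the step $s$ of type $0\to1$;
\item by a step $t$ in the band of $\eta$ of type $0\to1$;
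\item by the step $s$ of type $0\to1$, followed by a step $t$ in the band of $\eta$ of type $1\to0$.
\end{itemize}
In each case Lemma \ref{lem:trace} gives a shadow $p$ from a finite set. The equations \eqref{eq:shadow} with $k\le n$ determine $\tau$ from $p$. Since $\tau$ is dominant, the remaining equations determine $t$. So the three bands are finite. Generic real linear forms generate $\cP$, so every polynomial has finite band.

Let $S'=S\cap(-S)=\{t_1,\dots,t_\rho\}$. The first $n$ steps of any of the above shadows lie in $S'$. Since $\ell_{p_k}=\ell_{q_k}\circ\tau$, the affine functions $\ell_{p_1},\dots,\ell_{p_n}$ generate a field of transcendence degree $\operatorname{rank}Q$. Hence \eqref{eq:gen} holds with $\Sigma=S'$. Define $G$ with $S'$ in place of $S$. Its elements are determined by the permutations they induce, so $G$ is a finite group.

Consider the admissible generating path
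\begin{equation}\label{eq:star}
q^\star=(0,t_1,0,t_2,\dots,0,t_\rho,0),
\end{equation}
with all multipliers equal to $f$. We note the following.
\begin{itemize}
\item[$(**)$] If an admissible path $p$ shadows $q^\star$, then $\tau\in G$, and $p$ is obtained from $q^\star$ by permuting the $t_k$.
\end{itemize}
Indeed, $\lambda_{p_{2k}}=\lambda\circ\tau=\lambda_{p_0}=\lambda$, so $p_{2k}=0$. Hence $p_{2k-1}\in S'$, and these points are distinct because $\tau$ is dominant.

Finally, continue $q^\star$ by any step $t\in S$, and then by the step $s$ of type $0\to1$. Lemma \ref{lem:trace} and $(**)$ give $\tau\in G$ and $t'\in S'$ with $\lambda_t\circ\tau=\lambda_{t'}$. Since $\tau^{-1}\in G$, we get $t\in S'$. Thus $S=S'$.
\end{proof}

\section{Commuting differential operators}\label{sec:commuting}

The elements $\op z=\op z_0$ commute with $T_0$, but in general they are infinite series with poles in $\theta$. Let $R^G$ be the ring of invariants of $G$.

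\begin{thm}\label{thm:comm}
There is a non-zero $\Delta\in R^G$ such that, for every $z\in\Delta R^G$, the series $\op z$ is a differential operator with polynomial coefficients.
\end{thm}

Put $\fa=\Rset^n/\ker Q$. The group $G$ permutes the $\ell_t$, $t\in S$, and so acts on $\fa$ by real affine maps. By \eqref{eq:gen} this action is faithful. Call a hyperplane of $\Cset^n$ \emph{spectral} if it is the zero set of a non-constant real affine function on $\fa$. By $(*)$, the entries of the $\Pi_u$ have poles only along spectral hyperplanes.

For a hyperplane $H$, let $\cO_H\subset\Cset(a)$ be the ring of functions with no pole along $H$. Let $\cM_H$ be the ring of matrices with entries in $\cO_H$, subject to one further condition when $H=\{a_i=c\}$ with $c\in\Zset$:
\begin{equation}\label{eq:MH}
X_{uv}\text{ vanishes on }H\quad\text{whenever}\quad c+u_i<0\le c+v_i .
\end{equation}
A term $x^t\phi(\theta)$ is a differential operator with polynomial coefficients exactly when $\phi$ is a polynomial that vanishes on $\theta_i=c$ for all integers $0\le c<-t_i$. Hence $T_0,f\in\cM_H$ for all $H$, and our task is to prove the same for $\op z$. By $(*)$,
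\begin{equation}\label{eq:cluster}
\Pi_u^H:=\sum_{v\in\Lambda:\ \lambda_v=\lambda_u\text{ on }H}\Pi_v\ \in\ \cM_H .
\end{equation}
This sum may be infinite. The next lemma shows that, for almost all $H$, at most two terms are needed to cancel a pole. For a spectral hyperplane $H$, put
\[
\cK(H)=\{u\in\Lambda:\text{ for some }\tau\in G,\ \tau(a+u)=a\text{ in }V\text{ for all }a\in H\}.
\]

\begin{lem}\label{lem:block}
There is a finite $G$-stable set $\cE$ of spectral hyperplanes with the following property. If $H\notin\cE$ is spectral, then $\cK=\cK(H)$ has at most two elements, and $\Pi_\cK=\sum_{u\in\cK}\Pi_u$ lies in $\cM_H$. Moreover $\op z\Pi_\cK\in\cM_H$ for all $z\in R^G$.
\end{lem}

\begin{proof}
On $\fa$, the finite group $G$ has a fixed point and an invariant inner product. So at most one $\tau\ne1$ restricts to a translation on a given hyperplane. Hence $|\cK|\le2$. Put into $\cE$ the finitely many hyperplanes fixed pointwise by some $\tau\neq1$. Then each $u\in\cK$ comes from exactly one $\tau$.

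With $q=q^\star$ as in \eqref{eq:star}, consider
\[
K=\Pi^H_{q_{2\rho}}f\cdots f\,\Pi^H_{q_1}f\,\Pi^H_{q_0}\in\cM_H .
\]
It is a sum of terms $\Pi_{u+p_{2\rho}}f\cdots f\,\Pi_{u+p_0}$. Here $p$ is one of the finitely many admissible paths of this length, and $(a,a+u)\in\Gamma_p$ for all $a\in H$. If the first projection of $\Gamma_p$ is not dense, it contains only finitely many spectral hyperplanes, and we put them into $\cE$. For the other paths, Lemma \ref{lem:match} and $(**)$ show that $u\in\cK$, and that $p$ is the permutation of $q^\star$ given by the corresponding $\tau$. Conversely, every $u\in\cK$ contributes such a term. Therefore
\[
K=\sum_{u\in\cK}K_u\Pi_u ,
\]
where $K_u$ is the product of the factors $f_{[-t]}f_{[t]}$, $t\in S$, in some order.

The $w$-leading term of $K_u$ has the form $x^\sigma\phi_u(\theta)$. The exponent $\sigma$ does not depend on the order of the factors, and its class in $\Lambda$ is $0$. Only finitely many functions $\phi_u$ can occur. Put their spectral zeros and poles into $\cE$, and enlarge $\cE$ to be $G$-stable.

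Let $H\notin\cE$ and write $P=\Pi_\cK$. For $u\in\cK$, the hyperplane $H+u$ is in the $G$-orbit of $H$, so it is not in $\cE$. We have thus shown that
\begin{itemize}
\item $KP=PK=K$;
\item $K_{uv}=0$ if $w(u-v)>w(\sigma)$;
\item $K_{v+\sigma,v}$ is a unit of $\cO_H$ if the class of $v$ is in $\cK$.
\end{itemize}
We prove that each entry $P_{uv}$ satisfies the conditions defining $\cM_H$, by induction on the depth $w(v-u)$. The diagonal entries are $0$ or $1$, so let $u<v$. If the class of $u$ is in $\cK$, then
\[
K_{u+\sigma,u}P_{uv}=K_{u+\sigma,v}-\sum_{w(u')>w(u)}K_{u+\sigma,u'}P_{u'v}.
\]
The entries of $P$ on the right have smaller depth. As $\sigma$ is parallel to $H$, condition \eqref{eq:MH} is the same for $(u+\sigma,v)$ as for $(u,v)$. So $P_{uv}$ is as required. If the class of $v$ is in $\cK$, use the $(u,v-\sigma)$ entry of $PK=K$ in the same way. In the remaining case, $P^2=P$ gives $P_{uv}=\sum_{u<u'<v}P_{uu'}P_{u'v}$, and the induction applies again. Hence $P\in\cM_H$.

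The last assertion is clear if $\cK=\{0\}$. If $\cK=\{0,u\}$, then $\ell_u=0$ is an equation of $H$, and $z(a+u)-z(a)$ vanishes on $H$ by invariance. Hence
\[
\op zP=z(a)P+\frac{z(a+u)-z(a)}{\ell_u(a)}\,\bigl(T_0-\lambda(a)\bigr)P\in\cM_H .\qedhere
\]
\end{proof}

Now let $H$ be any spectral hyperplane. Call $u\in\Lambda$ \emph{good} if $H+u\notin\cE$, and \emph{bad} otherwise. Translate $a$ and the matrix indices in Lemma \ref{lem:block}. We see that the good classes split into blocks $u+\cK(H+u)$ of one or two elements, and that the conclusions of the lemma hold along $H$ for each block. In particular, $\Pi^{\rm g}=\sum_{u\text{ good}}\Pi_u$ has no pole along $H$. Each good $\Pi_u$ has at most a simple pole, since for a block $\{u,v\}$ we have $\Pi_u=(T_0-\lambda_v)(\Pi_u+\Pi_v)/(\lambda_u-\lambda_v)$.

\begin{lem}\label{lem:bad}
There is an integer $M$ such that, for every spectral $H$ and every bad $u$, all entries of $\Pi_u$ have a pole of order at most $M$ along $H$.
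\end{lem}

\begin{proof}
Choose $k\in\Nset^n$ such that $H'+k\notin\cE$ for all $H'\in\cE$. Then $u+k$ is good whenever $u$ is bad. Let $\Sigma$ be the band of $x^k$, and put $M=|\Sigma|$. The matrix
\[
Y=\Pi^{\rm g}+x^{-k}\Pi^{\rm g}x^k(1-\Pi^{\rm g})
\]
is triangular over $\cO_H$, and all its diagonal entries equal $1$. It is therefore invertible over $\cO_H$. For bad $u$,
\[
Y\Pi_u=x^{-k}\sum_{v\in u+\Sigma,\ v\text{ good}}\Pi_vx^k\Pi_u,\qquad
\Pi_vx^k\Pi_u=\Pi_vx^k\prod_{u'\in v-\Sigma,\ u'\ne u}\frac{T_0-\lambda_{u'}}{\lambda_u-\lambda_{u'}} .
\]
The second identity holds because $\Pi_vx^k=\sum_{u'\in v-\Sigma}\Pi_vx^k\Pi_{u'}$. There are $M-1$ denominators, each a non-zero affine function, and $\Pi_v$ has at most a simple pole.
\end{proof}

It remains to bound the order. The degree of a rational function is the degree of its numerator minus that of its denominator.

\begin{lem}\label{lem:order}
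For each $z\in R$, the coefficients of the series $\op z$ have bounded degree in $\theta$.
\end{lem}

\begin{proof}
Let $\cS^{(k)}$ consist of the series with exponents in $-C$ and coefficients of degree at most $k$. Then $\cS^{(k)}\cS^{(l)}\subset\cS^{(k+l)}$ and $[\cS^{(k)},\cS^{(l)}]\subset\cS^{(k+l-1)}$. Since $T_0\in\cS^{(2)}$, by \eqref{eq:gen} it suffices to treat the case where $z$ is an affine function on $\fa$.

Run through the $t\in-C$ with $t\notin\ker Q$, in order of decreasing $w(t)$, and conjugate $T_0$ at each step. If the current operator contains the term $x^t\phi(\theta)$, conjugate it by $\exp\bigl(x^t\phi(\theta)/\ell_t(\theta)\bigr)$. This removes that term, and otherwise changes only terms with exponent $<t$. The argument of the exponential lies in $\cS^{(1)}$, so the conjugation preserves every $\cS^{(k)}$.

The process converges term by term. It gives an invertible triangular $\Psi\in\cS$, normalizing every $\cS^{(k)}$, such that $\Psi T_0\Psi^{-1}$ has exponents only in $\ker Q$. The matrix of this operator is block diagonal with respect to the cosets of $\ker Q$. The eigenvalue $\lambda_u$ occurs only in the block containing $u$, and on that block $z(\theta)$ is the scalar $z(a+u)$. Hence $\op z=\Psi^{-1}z(\theta)\Psi\in\cS^{(1)}$.
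\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comm}]
Choose a non-zero $\Delta\in R^G$ vanishing to order greater than $M$ on every hyperplane of $\cE$, and let $z\in\Delta R^G$. If $H$ is not spectral, then $\op z\in\cM_H$ by \eqref{eq:cluster}. If $H$ is spectral, the good blocks contribute elements of $\cM_H$ by Lemma \ref{lem:block}. For bad $u$, every entry of $z(a+u)\Pi_u$ vanishes on $H$, by Lemma \ref{lem:bad}.

So $\op z\in\cM_H$ for all $H$. Every term $x^tZ_t(\theta)$ of $\op z$ is therefore a differential operator with polynomial coefficients. By Lemma \ref{lem:order} their orders are bounded, so the coordinates of $t$ are bounded below. Since $w(t)\le0$, there are only finitely many terms.
\end{proof}

\section{Construction of the Darboux transformation}\label{sec:darboux}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:poles} shows that (a) implies (b). If (b) holds, then $\cN$ contains a translate of $\Nset^n$, which gives (a).

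Assume (c). Let $P_a$ be the eigenpolynomials of $T_0$, and let $x^t\xi(\theta)$ be the leading term of $A$ for the order $\prec$. When $\xi(a)\ne0$, the function $A[P_a]$ is an eigenpolynomial of $T$ in $\cU$, with leading exponent $a+t$. These exponents have density one, which gives (a).

It remains to deduce (c) from (a), with the operator $T_0$ of Theorem \ref{thm:poles}. Let $\cB$ be the span of the operators $T_1^j\eta X$, where $X$ belongs to the algebra generated by $T_0$ and $f$. Its elements are differential operators with rational coefficients that map $\cU_0$ to $\cU_1$. By Theorem \ref{thm:band} they have finite band for the type $0\to1$. The space $\cB$ is stable under $\ad$.

We first find $F\in\cB$ with $F_{[0]}\ne0$. If $X$ has finite band, then \eqref{eq:ad} and Lagrange interpolation at the distinct points $\ell_t$ give a finite expression
\begin{equation}\label{eq:lagrange}
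X_{[t]}=\sum_j\ad^j(X)\op{z_j},\qquad z_j\in\Frac R .
\end{equation}
Since $S=-S$ and $\cS$ is a domain, the product
\[
\Xi=\eta_{[s]}\,(f_{[-e_1]})^{s_1}\cdots(f_{[-e_n]})^{s_n}
\]
is non-zero, and $\Xi=\Xi_{[0]}$. Apply \eqref{eq:lagrange} to the factors from left to right, each time moving the $\op{z_j}$ to the far right by \eqref{eq:ad}. This writes $\Xi$ as a finite sum of terms $F\op z$, with $F\in\cB$ and $z\in\Frac R$. For one of them $F_{[0]}\ne0$.

Let $\Sigma$ be the band of this $F$, and put
\[
\varphi(\zeta)=\Delta\prod_{t\in\Sigma\setminus0}\ \prod_{\tau\in G}(\zeta-\ell_t\circ\tau)=\sum_jz_j\zeta^j .
\]
The coefficients $z_j$ lie in $\Delta R^G$. By Theorem \ref{thm:comm},
\begin{equation}\label{eq:A}
A_1=\sum_j\ad^j(F)\op{z_j}
\end{equation}
is a differential operator that maps $\cU_0$ to $\cU_1$. By \eqref{eq:ad},
\[
A_1=\sum_{t\in\Sigma}F_{[t]}\op{\varphi(\ell_t)}=F_{[0]}\op{\varphi(0)} .
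\]
Since $\varphi(0)\neq0$, it follows that $A_1\ne0$ and $T_1A_1=A_1T_0$.

For the opposite direction, exchange left and right. Use the span of the operators $X\eta T_1^j$, the product $(f_{[-e_1]})^{s_1}\cdots(f_{[-e_n]})^{s_n}\eta_{[s]}$ of type $1\to0$, and the last formula in \eqref{eq:ad}, with $-\ell_{-t}$ in place of $\ell_t$. We obtain a non-zero differential operator $B_1=\sum_j\op{z'_j}\ad^j(F')$ with band $\{0\}$. It maps $\cU_1$ to $\cU_0$ and satisfies $B_1T_1=T_0B_1$. The operators $A=\eta A_1$ and $B=B_1\eta^{-1}$ satisfy (c).
\end{proof}

\begin{remark}
If the eigenvalues of the $y_a$ are distinct, as is required in \cite{GKM}, the proof gives the formula $y_{a+t}=\xi(a)^{-1}A[P_a]$ for all $a\in\Nset^n$ outside the hypersurface $\xi=0$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:int}]
The first assertion is in Proposition \ref{prop:basic}. For $z\in\Delta R^G$, the differential operator $L_z=A\op z_0B$ preserves $\cU$. Since $A_1$ and $B_1$ have band $\{0\}$, formula \eqref{eq:ad} shows that
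\[
\eta^{-1}L_z\eta=\op z_1A_1B_1 ,
\]
and that $A_1B_1$ commutes with every $\op{z'}_1$, $z'\in R$. Hence $T$ and the $L_z$ generate a commutative domain. In its field of fractions, the elements $L_{\Delta z}/L_\Delta$, $z\in R^G$, form a copy of $R^G$. As $G$ is finite, this ring has transcendence degree $\dim V=d$.
\end{proof}

\section{Summary and outlook}

We have shown that, in any number of variables, an SL-OPS is a Darboux transform of a classical system exactly when it contains almost all leading monomials. The classical partner is explicit: it has the same metric and domain, and its weight is $\eta^2W$. The intertwiner is given by \eqref{eq:A}. The finite group $G$, which plays the part of a Weyl group, and the commuting operators were both derived from orthogonality.

Three questions are not settled here. First, we have not listed the polynomials $\eta$ that can occur for a given classical operator. In the flat case this is tied to the classification of locus configurations \cite{CFV,BC}. Second, we give no bound on the order of $A$ in terms of $\eta$. Third, Definition \ref{def:OPS} asks for distinct leading monomials. This excludes those operators of \cite{BOZ} that preserve the filtration by degree but are not triangular in any monomial order. The proofs of Lemmas \ref{lem:density} and \ref{lem:local} use only that $\cU$ has codimension $o(N^n)$ among the polynomials of degree at most $N$, so they still produce $\eta$ and $T_0$ in that setting. We do not know whether an intertwiner always exists there.

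\end{document}
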